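\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Dimension, Delay and Diversity of Infinite Constellations in MIMO Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yona and Feder bounded the diversity order of an infinite constellation in terms of its number $K$ of dimensions per channel use, and attained the bound for Rayleigh fading at $\min(M,N)$ values of $K$, where $M$ and $N$ are the numbers of transmit and receive antennas. We study when the bound is tight. In the first part we derive new upper bounds, which show that it can fail even at block length $T=M$. In the second part we attain it for every rational $K$ and every fading law for which it is finite. For Rayleigh fading and $T\ge M$ we attain it at full dimension and at every codimension of at least $M(M-1)$. We also determine all rational $K$ for which one constellation is optimal for all fading laws at once, and give an explicit lattice in each such case.
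\end{abstract}

\section{Introduction}
A fading channel with $M$ transmit and $N$ receive antennas can be used to raise the rate or to lower the error probability. Zheng and Tse \cite{ZT} found the best balance, the diversity-multiplexing tradeoff (DMT), for i.i.d.\ Rayleigh fading. They attained it with random codes of block length $T\ge M+N-1$, and El Gamal, Caire and Damen \cite{ECD} attained it with lattice codes. Elia et al.\ \cite{Elia} gave explicit codes from cyclic division algebras that need only $T\ge M$. These codes are approximately universal \cite{TV}, meaning that one code is optimal for every fading law, and they remain optimal under regularized lattice decoding \cite{JE}. All these decoders use the power constraint. A regular lattice decoder, which ignores it, loses diversity when the lattice has full dimension \cite{TK}.

Yona and Feder \cite{YF} explained this loss through infinite constellations (ICs) in the sense of Poltyrev \cite{Pol}. They proved that under Rayleigh fading an IC with $K$ complex dimensions per channel use has, at multiplexing gain $r$, diversity order at most $d_K^*(1-r/K)$, where
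\begin{equation}\label{eq:YF}
d_K^*=\min_{l\in\Z,\ 0\le l<K}\ (M-l)(N-l)\frac{K}{K-l}.
\end{equation}
Using random sequences of lattices, they attained this bound at the pairs
\[
T_l=M+N-1-2l,\qquad K_l=l+\frac{(M-l)(N-l)}{T_l},\qquad 0\le l<\min(M,N),
\]
which are enough to trace the Zheng--Tse curve. Their later work on multiple access \cite{YF2} uses the same schemes. By analogy with \cite{Elia}, one would hope that the bound is attained for every $K$ and every $T\ge M$, and by lattices that are explicit and universal. We know of no later work that decides this.

In this work we prove most of this statement and disprove it in its full form. Write $n=KT$ for the dimension, $q=MT-n$ for the codimension, and $\mu=\min(M,T)$. The optimal DMT at these parameters has the form $D(1-r/K)$, and our results are as follows.
\begin{itemize}
\item For any fading law, let $\delta_K$ be the outage exponent that generalizes $d_K^*$. A single lattice attains $D=\delta_K$ whenever $n\ge\delta_K$ (Theorem~\ref{th:law}). Since $K_lT_l=d^*_{K_l}$, the achievability theorem of \cite{YF} is the Rayleigh case at the points $(K_l,T_l)$.
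\item For Rayleigh fading, $D=\min(d_K^*,NT)$ whenever $q\ge\mu(\mu-1)$, and we find $D$ for every $T$ when $q=0$ (Theorem~\ref{th:ray}). In particular, $D$ is determined in all dimensions when $|T-M|\ge N-1$.
\item For every $M\ge2$ and large $N$, the bound \eqref{eq:YF} is not attained at $T=M$ in the smallest positive codimension (Theorem~\ref{th:fail}).
\item A universal IC exists, at some block length, if and only if the rational number $K$ is not an integer, or $K=M$, or $(M,K)=(2,1)$. In all these cases an explicit lattice is universal (Theorems~\ref{th:top} and~\ref{th:univ}).
\end{itemize}
For instance, let $M=T=2$ and $N\ge3$. The best diversity orders of ICs in complex subspaces of dimension $1,2,3,4$ are $2N,\,2N,\,2N-1,\,2N-2$, while \eqref{eq:YF} allows $2N$ in dimension $3$. We do not determine $D$ in general when both $0<q<\mu(\mu-1)$ and $n<d_K^*$.

Several ingredients come from earlier work. Random lattices are used as in \cite{Pol,YF}. The union bounds are the shifted inverse determinant sums of \cite{VLB}, and finite codes with $T<M$ are studied in \cite{VH}. Our ICs of full dimension combine the row deletion of \cite{Elia} with Meyer's cut-and-project sets \cite{Meyer}. The boxes of Appendix~\ref{app:fail} resemble those used to find rational points near manifolds \cite{Ber}. Transcendental coefficients appear in space-time coding in \cite{ED}. For $K\le1$, our condition on the precoder is essentially the full-diversity criterion for linear receivers of \cite{SX}. The case $K=1$ of Theorem~\ref{th:top} is related to the nonexistence of rate-one orthogonal designs \cite{LX}.

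Section~\ref{sec:def} gives the definitions, Section~\ref{sec:up} the upper bounds, and Section~\ref{sec:att} the constructions. Section~\ref{sec:disc} discusses the cases that remain open. The longer proofs are in the appendices.

\section{Basic Definitions}\label{sec:def}
The receiver knows $H\in\C^{N\times M}$ and observes $HX+\rho^{-1/2}Z$, where $X\in\C^{M\times T}$ and $Z$ has i.i.d.\ $CN(0,1)$ entries. The law of $H$ is arbitrary unless we specify Rayleigh fading, that is, i.i.d.\ $CN(0,1)$ entries. Matrix norms are Frobenius norms, and $\epsilon=\rho^{-1/2}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that may depend on the dimensions, on fixed exponents and on a fixed IC, but not on $\rho$ or on the realization of $H$.

An IC of dimension $n$ is a countable subset $S$ of a real subspace $V\subset\C^{M\times T}$ of real dimension $2n$. We call it \emph{complex} if $V$ is a complex subspace, which is the formal setting of \cite{YF}. Allowing real subspaces includes the Alamouti code \cite{Ala}. We assume $K=n/T\le\min(M,N)$ and put
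\[
q=MT-n,\qquad \mu=\min(M,T),\qquad \nu=\max(M,T).
\]

Let $S_a$ be the part of $S$ in a centered cube of side $a$ in $V$. The density of $S$ is $\limsup_{a\to\infty}|S_a|/a^{2n}$. The decoder chooses the closest point of $HS$, with ties counted as errors; for lattices this is regular lattice decoding. If $P_e(x,H)$ is the error probability of the point $x$, then
\[
P_e(\rho)=E_H\limsup_{a\to\infty}\frac1{|S_a|}\sum_{x\in S_a}P_e(x,H).
\]
A sequence $S(\rho)\subset V(\rho)$ of density $\rho^{rT}$ has multiplexing gain $r$ and diversity order $\liminf_{\rho\to\infty}(-\log_\rho P_e(\rho))$.

For $0\le r<K$, multiplication by $\rho^{r/2K}$ turns such a sequence into one of density one at signal-to-noise ratio $\rho^{1-r/K}$. Hence the optimal DMT is $D(1-r/K)$, where $D$ is the supremum of the diversity orders of sequences of density one. We therefore consider only $r=0$. A fixed IC of finite positive density is understood to be rescaled to density one.

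Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $H^\dagger H$, and write $K=B+\beta$ with $B=\lfloor K\rfloor$. Define
\[
\Delta_K(H)=\big(\lambda_1\cdots\lambda_B\lambda_{B+1}^{\beta}\big)^{1/K},
\]
omitting the last factor if $\beta=0$. Then $\Delta_K^n$ is the product of the $2n$ largest singular values of the real-linear map $X\mapsto HX$. For a random variable $\xi\ge0$ put
\[
\ord(\xi)=\liminf_{t\to0}\frac{\log\Pr(\xi\le t)}{\log t}=\sup\{p\ge0:E\xi^{-p}<\infty\},
\qquad \delta_K=\ord(\Delta_K).
\]
For Rayleigh fading $\delta_K=d_K^*$ \cite[proof of Theorem 2]{YF}. Indeed, the eigenvalue density in \cite{ZT} turns $\delta_K$ into a linear program over a cone, whose extreme rays give the terms of \eqref{eq:YF}.

For a fixed IC let $d_{\min}(H)=\inf_{x\ne x'}\|H(x-x')\|$. An error requires $\epsilon\|Z\|\ge d_{\min}/2$, so $P_e(\rho)\lesssim\rho^{-p}E\,d_{\min}^{-2p}$ for every $p>0$. Thus
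\begin{equation}\label{eq:dmin}
\text{the diversity order of a fixed IC is at least }\ord(d_{\min}^2).
\end{equation}
Finally, put $w(X)=\det(I+\rho XX^\dagger)$, and note that $w(X)=w(X^{\mathsf T})$. Working row by row, with the expectation taken under Rayleigh fading, we have
\begin{equation}\label{eq:w}
E\,e^{-\rho\|HX\|^2}=w(X)^{-N},\qquad
\vol\{H:\|H\|^2+\rho\|HX\|^2\le1\}\asymp w(X)^{-N}.
\end{equation}

\section{Upper Bounds on the Diversity Order}\label{sec:up}
We first reduce to finite constellations and recover the bound of \cite{YF}. We then show that the union bound is tight when there are many receive antennas, which gives two new upper bounds. The section ends with an obstruction to universality.

A point $x$ of a set $\cC$ \emph{has a neighbor in} $\cB$ if $x'-x\in\cB$ for some $x'\in\cC\setminus\{x\}$. Put $v_0=2^{2n+4}$.

\begin{lem}\label{lem:fin}
Let $S\subset V$ have density one, and fix $\rho$ and $R_0$. There is a nonempty finite set $\cC\subset S$ with the following properties.
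\begin{enumerate}
\item[(i)] For every $x\in\cC$, the probability that $x$ has a neighbor in $\{X:\|HX\|\le3\epsilon\}$ is $\lesssim P_e(\rho)$.
\item[(ii)] If $\cB\subset V$ is a symmetric convex body of diameter at most $R_0$ and volume at least $v_0$, then at least half the points of $\cC$ have a neighbor in $\cB$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a$ be large with $|S_a|\ge a^{2n}/2$, and let $\cC$ be the half of $S_a$ with the smallest values of $E_HP_e(x,H)$. For the points with no neighbor in $\cB$, the sets $x+\cB/2$ are disjoint and lie in a cube of side $a+R_0$. There are thus at most $(a+R_0)^{2n}/16\le|\cC|/2$ such points, which proves (ii). The same argument with a fixed ball shows that $P_e(\rho)>0$.

By the reverse Fatou lemma, the mean of $E_HP_e(x,H)$ over $S_a$ is at most $2P_e(\rho)$ for large $a$. So $E_HP_e(x,H)\le4P_e(\rho)$ on $\cC$. A neighbor at received distance at most $3\epsilon$ makes $P_e(x,H)$ at least an absolute constant, which proves (i).
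\end{proof}

Apply (ii) to $\{X\in V:\|HX\|\le\epsilon,\ \|X\|\le R_0/2\}$, average over $H$, and let $R_0\to\infty$. This gives
\begin{equation}\label{eq:vol}
P_e(\rho)\gtrsim\Pr\big(\vol\{X\in V:\|HX\|\le\epsilon\}>v_0\big).
\end{equation}
By interlacing of singular values, the volume in \eqref{eq:vol} is $\gtrsim(\rho\Delta_K)^{-n}$. Also, (ii) supplies a difference $X$ of bounded norm, for which $w(X)\lesssim\rho^\mu$. With (i) and \eqref{eq:w} we obtain
\begin{equation}\label{eq:old}
D\le\delta_K\ \text{ for every law},\qquad D\le\mu N\ \text{ for Rayleigh fading}.
\end{equation}
The first is the bound of \cite{YF}, and the second is the usual pairwise bound. The next lemma goes beyond both, because its convex bodies need not come from a channel realization.

\begin{lem}\label{lem:union}
Assume Rayleigh fading and $N\ge M+T-1$. Let $S(\rho)\subset V(\rho)$ have density one, and let $b,g\ge0$ be constants. Suppose that for every large $\rho$ there is a random symmetric convex body $\cB\subset V(\rho)$, always of volume at least $v_0$ and diameter at most $\rho^b$, such that
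\begin{equation}\label{eq:hit}
\Pr(X\in\cB)\lesssim\rho^{g}\,w(X)^{-N}\qquad\text{for all }X\in V(\rho).
\end{equation}
Then the diversity order of $S(\rho)$ is at most $g$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:union}.
\end{proof}

\begin{theorem}\label{th:short}
For Rayleigh fading with $q=0$ and $N\ge M+T-1$, we have $D\le T(N-T+1)$.
\end{theorem}
\begin{proof}
Let $\sigma=c\epsilon^T$, where $c$ is a small constant. Let $\mathcal G$ be the set of $N\times T$ matrices $G$ with $\|G\|^2\le1/2$ and smallest singular value at most $\sigma$. Placing the last column within $\sigma$ of the span of the others shows that $\vol\mathcal G\gtrsim\sigma^{2(N-T+1)}$. For $G$ uniform in $\mathcal G$, put
\[
\cB=\{X:\rho\|GX^{\mathsf T}\|^2\le1/2,\ \|X\|\le\epsilon/\sigma\}.
\]
In the basis of right singular vectors of $G$, one row of $X^{\mathsf T}$ may have norm of order $\epsilon/\sigma$ and the others norm of order $\epsilon$. Hence $\vol\cB\gtrsim(\epsilon^T/\sigma)^{2M}=c^{-2M}$, and $\vol\cB\ge v_0$ for small $c$. By \eqref{eq:w} applied to $X^{\mathsf T}$,
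\[
\Pr(X\in\cB)\lesssim w(X)^{-N}/\vol\mathcal G\lesssim\rho^{T(N-T+1)}w(X)^{-N}.
\]
Lemma~\ref{lem:union} completes the proof.
\end{proof}

The next theorem shows that $T\ge M$ does not suffice to attain \eqref{eq:YF}. Note that for fixed $K<M$ we have $d_K^*=MN$ once $N$ is large.

\begin{theorem}\label{th:fail}
Assume Rayleigh fading, $T=M\ge2$ and $N\ge2M-1$. There is $\kappa=\kappa(M,N)>0$ such that every sequence of ICs with $q=1/2$, and every sequence of complex ICs with $q=1$, has diversity order at most $MN-\kappa$. For $M=2$, the best diversity order of complex ICs with $q=1$ is exactly $2N-1$.
\end{theorem}
\begin{proof}
The upper bounds follow from Lemma~\ref{lem:union}, using boxes obtained by conjugating a fixed box, and are proved in Appendix~\ref{app:fail}. A lattice attaining $2N-1$ is given in Appendix~\ref{app:two}.
\end{proof}

\begin{theorem}\label{th:top}
Let $M\ge3$, let $K\le M-1$ be a positive integer, and let $T\ge1$ and $N\ge K$ be arbitrary. For every sequence of ICs of dimension $KT$ there is a fading law with $\delta_K=\infty$ under which the sequence has diversity order zero.
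\end{theorem}
\begin{proof}
Let $V\subset\C^{M\times T}$ have real dimension $2KT$. We claim that some nonzero $X\in V$ has all its columns in a complex subspace $W$ of dimension $M-K$. Otherwise $V\to(\C^M/W)^T$ is a real isomorphism for every $W$. Then $Q^{\oplus T}$ is trivial as a real vector bundle, where $Q$ is the quotient bundle on the Grassmannian of these $W$.

Split $\C^M=\C^3\oplus\C^{M-3}$ and take $W=L\oplus W_0$ with $W_0\subset\C^{M-3}$ fixed. Let $L$ range over the planes of $\C^3$ if $K=1$, and over its lines if $K\ge2$. Either family is a copy of $\C P^2$. In the first case $Q=\mathcal O(1)$, and in the second $Q\oplus\mathcal O(-1)$ is trivial.

The first Pontryagin class of a complex line bundle is $c_1^2$, and it is additive here because $H^4(\C P^2;\Z)\cong\Z$ has no torsion \cite[\S15]{MS}. So $p_1(Q^{\oplus T})$ is $\pm T$ times a generator. It is nonzero, which proves the claim.

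Apply the claim to $V(\rho_j)$, where $\rho_j=2^{2^j}$. Let $H_j$ have the resulting kernel $W$, with $K$ orthonormal rows and its other rows zero. Let $H=H_j$ with probability $2^{-j}$, for $j\ge1$. Then $\Delta_K(H)=1$ always, so $\delta_K=\infty$. At $\rho=\rho_j$ and $H=H_j$ the volume in \eqref{eq:vol} is infinite. Hence $P_e(\rho_j)\gtrsim2^{-j}=\rho_j^{-o(1)}$.
\end{proof}

\section{Attaining the Best Diversity Order}\label{sec:att}
We begin with random lattices, which handle every fading law when the block is long enough. We then shorten the block for Rayleigh fading, and finally construct universal lattices.

We use the following result of \cite{Elia}: for every $k$ there is an explicit $\Z[i]$-lattice $\cN_k$ of full rank in $\C^{k\times k}$ whose nonzero elements satisfy $|\det Y|\ge1$. We also use the arithmetic-geometric mean inequality in the form
\begin{equation}\label{eq:amgm}
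\|GY\|^2\ge k\,\big(\det(G^\dagger G)\det(YY^\dagger)\big)^{1/k},
\end{equation}
where $G$ has $k$ columns and $Y$ has $k$ rows.

\subsection{Every Dimension and Every Fading Law}
\begin{theorem}\label{th:law}
For every fading law and all $T$ and $n$, there is a lattice of dimension $n$, independent of $\rho$, with $\ord(d_{\min}^2)\ge\min(n,\delta_K)$. If $n$ is an integer, it can be taken to be a $\Z[i]$-lattice. In particular, $D=\delta_K$ whenever $KT\ge\delta_K$.
\end{theorem}
\begin{proof}
We may assume $\delta_K>0$, so that $\Delta_K>0$ almost surely. Let $\Gamma:\mathbb R^{2n}\to\C^{M\times T}$ be a real-linear map with i.i.d.\ standard Gaussian entries. Let $\Lambda_0\subset\mathbb R^{2n}$ be an independent Haar-random lattice of covolume one. By Siegel's mean value theorem \cite{Sie}, the expected number of nonzero points of $\Lambda_0$ in a Borel set is its volume. (For $2n=1$ take $\Lambda_0=\Z$; the count in a symmetric interval is at most its length.) Put $\Lambda=\Gamma\Lambda_0$.

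Fix $H$, and let $\Sigma$ be the diagonal matrix of the $2n$ largest real singular values of $X\mapsto HX$. Then $\det\Sigma=\Delta_K^n$. By rotation invariance, $\|H\Gamma z\|\ge\|\Sigma\Gamma'z\|$ for all $z$, where $\Gamma'$ is a $2n\times2n$ standard Gaussian matrix. Therefore, for $0<s<1$,
\[
\Pr(d_{\min}^2\le t\mid H,\Gamma)\lesssim\min\Big\{1,\frac{t^n}{\Delta_K^n|\det\Gamma'|}\Big\}\le\frac{t^{sn}}{\Delta_K^{sn}|\det\Gamma'|^{s}}.
\]
Now $|\det\Gamma'|$ is a product of independent chi variables with $1,\dots,2n$ degrees of freedom, so $E|\det\Gamma'|^{-s}<\infty$. Taking $p=sn<\min(n,\delta_K)$ and averaging gives $\Pr(d_{\min}^2\le t)\lesssim t^p$.

Thus $E_\Lambda E_H\,d_{\min}^{-2p}<\infty$ for every $p<\min(n,\delta_K)$. By Fubini's theorem along a sequence of values of $p$, almost every $\Lambda$ has the required property. The last assertion follows from \eqref{eq:dmin} and \eqref{eq:old}.

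For integer $n$, take $\Gamma$ complex Gaussian and $\Lambda_0\subset\C^n$ a Haar-random $\Z[i]$-lattice, with $\Lambda_0=\Z[i]$ if $n=1$. For $n\ge2$ the mean value theorem holds up to a constant factor \cite{Weil}, and for $n=1$ the ellipsoids above are discs. The real determinant of $\Gamma'$ is now a product of independent Gamma variables of shapes $1,\dots,n$. It again has finite moments of order $-s$, and the proof is unchanged.
\end{proof}

\subsection{Rayleigh Fading with Short Blocks}
\begin{theorem}\label{th:ray}
For Rayleigh fading the following hold.
\begin{enumerate}
\item[(a)] If $n\ge d_K^*$, then $D=d_K^*$.
\item[(b)] If $q\ge\mu(\mu-1)$, then $D=\min(d_K^*,NT)$.
\item[(c)] If $q=0$, then $D=\min\{M(N-M+1),\ \mu(N-\mu+1)\}$.
\end{enumerate}
In each case $D$ is attained by one fixed IC, which is complex if $n$ is an integer. In (a) and (b) it is a lattice.
\end{theorem}
\begin{proof}
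Part (a) is contained in Theorem~\ref{th:law}.

\emph{Part (b).} If $n>\mu N$, then $\mu=M$ because $n\le NT$. So $n>MN\ge d_K^*$, and (a) applies.

Suppose $n\le\mu N$. Since $\min(d_K^*,NT)\le\mu N$, by \eqref{eq:old} it suffices to attain $\mu N$. Put $N_0=\min(N,\nu-\mu+1)$ and $n'=\mu N_0$. The hypothesis on $q$ says that $n\le\mu(\nu-\mu+1)$, so $n\le n'$.

Consider a channel with $N_0$ receive antennas and dimension $n'$, for which $n'/T\le\min(M,N_0)$. Its bound \eqref{eq:YF} is at least $n'$ provided that
\[
(M-l)(N_0-l)\ge n'-lT\qquad(0\le l<n'/T).
\]
If $T\ge M$, this holds because $M+N_0-1\le T$. If $T\le M$, it holds because $l\le N_0-1$ gives $M-l\ge T$. So Theorem~\ref{th:law} gives a $\Z[i]$-lattice of dimension $n'$ with $\ord(d_{\min}^2)\ge\mu N_0$ on this channel.

Now use this lattice with $N$ receive antennas. Let $H_1,\dots,H_N$ be the submatrices formed by $N_0$ cyclically consecutive rows of $H$. Each row lies in exactly $N_0$ of them. Finner's inequality \cite{Fin} states that for nonnegative functions $f_j$ of independent variables, with each variable entering $N_0$ of the functions,
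$E\prod_jf_j\le\prod_j(Ef_j^{N_0})^{1/N_0}$.
Since $d_{\min}(H_j)\le d_{\min}(H)$, it gives
\[
\Pr\big(d_{\min}^2(H)\le t\big)\le\Pr\big(d_{\min}^2(H_1)\le t\big)^{N/N_0}.
\]
Hence $\ord(d_{\min}^2)\ge\mu N$. Passing to a sublattice of dimension $n$ cannot decrease $d_{\min}$, and (b) follows.

\emph{Part (c).} Here $K=M$ and $d_K^*=M(N-M+1)$. Let $\varrho$ be the covering radius of $\cN_\nu$. For $j=1,2$, take the elements of $\cN_\nu$ whose last $\nu-\mu$ rows have total norm at most $j\varrho$, and let $S^{(j)}\subset\C^{\mu\times\nu}$ consist of their first $\mu$ rows. Then $S^{(1)}-S^{(1)}\subset S^{(2)}$, and every $\mu\times\nu$ matrix is within $\varrho$ of $S^{(1)}$.

If $X$ is a difference of two distinct points of $S^{(2)}$, the Hadamard--Fischer inequality gives
\[
1\le\det(XX^\dagger)\,(4\varrho)^{2(\nu-\mu)}.
\]
So $S^{(1)}$ has finite positive density. By \eqref{eq:amgm}, for every $N\times\mu$ matrix $G$,
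\begin{equation}\label{eq:cut}
\|GX\|^2\gtrsim\det(G^\dagger G)^{1/\mu}.
\end{equation}
If $T\ge M$, this says that $S^{(1)}$ has $d_{\min}^2\gtrsim\Delta_M$, so it attains $d_K^*$.

Let $T<M$, and note that
\[
M(N-M+1)-T(N-T+1)=(M-T)(N-M+1-T).
\]
If $T\ge N-M+1$, the claimed value is $d_K^*$, and (a) applies. Otherwise the claimed value is $T(N-T+1)$, which exceeds $n=MT$, and Theorem~\ref{th:short} gives the upper bound.

To attain it, transmit the transpose of $S^{(1)}$. Let $G$ be an $N\times T$ Rayleigh matrix. The union bound and the transposition invariance in \eqref{eq:w} give
\[
P_e(\rho)\le\sum_{X\in S^{(2)}\setminus\{0\}}E\,e^{-\rho\|GX\|^2/4}.
\]
By \eqref{eq:cut}, the set $GS^{(2)}$ contains $0$ and has squared minimum distance $\gtrsim\det(G^\dagger G)^{1/T}$. It lies in a space of real dimension $2n$. Using $e^{-y}\lesssim y^{-p}$ and counting points in shells, for every $p>n$ we get
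\[
P_e(\rho)\lesssim\rho^{-p}\,E\det(G^\dagger G)^{-p/T}.
\]
The determinant is a product of independent Gamma variables of shapes $N-T+1,\dots,N$. The expectation is therefore finite for all $p<T(N-T+1)$.
\end{proof}

\begin{cor}\label{cor:ray}
Assume Rayleigh fading.
\begin{enumerate}
\item If $T\ge M$, then $D=d_K^*$ for every $N$ unless $0<q<M(M-1)$.
\item If $T\ge M+N-1$, then $D=d_K^*$ in every dimension. If $T\le M-N+1$, then $D=NT$ in every dimension.
\item If $N\ge M$, ICs attain the segment $M-1\le r\le M$ of the Zheng--Tse curve if and only if $T\ge\min(M,N-M+1)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first item follows from (b) and (c). If $T\ge M+N-1$, then either $n\ge MN$ or $q\ge M(M-1)$. If $T\le M-N+1$, then $n\le NT$ gives $q\ge T(T-1)$, and the proof of (b) gives $D=NT$. The last segment requires $K=M$, so the third item follows from (c).
\end{proof}

\subsection{Explicit Universal Lattices}
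Call a sequence of ICs \emph{universal} if it has diversity order $\delta_K$ for every $N\ge K$ and every fading law.

\begin{theorem}\label{th:univ}
Let $0<K\le M$ be rational. A universal sequence with $K$ dimensions per channel use exists, at some block length, if and only if $K$ is not an integer, or $K=M$, or $(M,K)=(2,1)$. In these cases there are an explicit lattice and a constant $c>0$ such that
\begin{equation}\label{eq:univ}
d_{\min}^2(H)\ge c\,\Delta_K(H)\qquad\text{for all }N\ge K\text{ and all }H\in\C^{N\times M}.
\end{equation}
\end{theorem}
\begin{proof}
Theorem~\ref{th:top} excludes all other values of $K$. By \eqref{eq:dmin} and \eqref{eq:old}, inequality \eqref{eq:univ} implies universality.

The two integer cases are classical. For $K=M$, use $\cN_M$ and \eqref{eq:amgm}. For $(M,K)=(2,1)$, use the Alamouti lattice, on which $\|HX\|^2=\|H\|^2\|X\|^2/2$.

Let $K$ be a non-integer. Choose $T_0$ so that $n_0=KT_0$ is an integer and $T_0\dist(K,\Z)\ge M^2/4$. We seek a linear precoder $\Phi:\C^{n_0}\to\C^{M\times T_0}$ with the following property:
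\begin{equation}\label{eq:rank}
y\mapsto A\Phi(y)\text{ has rank }\min(n_0,lT_0)\text{ for every }l\times M\text{ matrix }A\text{ of rank }l,\quad 1\le l\le M.
\end{equation}
For fixed $A$, the map $\Phi\mapsto A\Phi$ is a linear surjection onto the $lT_0\times n_0$ matrices. So the precoders that fail at $A$ form a variety of complex codimension $|n_0-lT_0|+1>M^2/4$. Failure depends only on the row space of $A$, which ranges over a Grassmannian of dimension $l(M-l)\le M^2/4$.

Since the Grassmannian is projective, the precoders violating \eqref{eq:rank} form a proper closed subvariety defined over $\mathbb Q$. Any $\Phi$ with algebraically independent coefficients avoids it. By the Lindemann--Weierstrass theorem, we may take the coefficients to be $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$, with one prime for each coefficient.

By compactness, the $\min(n_0,lT_0)$-th largest singular value of $A\Phi$ is bounded below uniformly over all $A$ with orthonormal rows. Given $H$, let the rows of $A_l$ be the conjugate transposes of its $l$ leading right singular vectors. Then
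\[
\|H\Phi(y)\|^2\ge\lambda_l\|A_l\Phi(y)\|^2 .
\]
Let $G$ be the $NT_0\times n_0$ matrix of $y\mapsto H\Phi(y)$. By the min-max principle, its $i$-th largest squared singular value is $\gtrsim\lambda_{\lceil i/T_0\rceil}$ for $i\le n_0$. Multiplying these bounds gives $\det(G^\dagger G)\gtrsim\Delta_K^{n_0}$, with a constant independent of $N$.

For $Y\in\cN_{n_0}$ with columns $y_1,\dots,y_{n_0}$, transmit
\[
X=\big(\Phi(y_1)\ \cdots\ \Phi(y_{n_0})\big).
\]
These matrices form a lattice of dimension $n_0^2$ and block length $n_0T_0$, so it has $K$ dimensions per channel use. For $Y\ne0$, inequality \eqref{eq:amgm} gives $\|HX\|^2=\|GY\|^2\gtrsim\Delta_K(H)$.
\end{proof}

\section{Discussion}\label{sec:disc}
For Rayleigh fading, Theorem~\ref{th:ray} determines $D$ except when
\[
0<q<\mu(\mu-1)\qquad\text{and}\qquad n<d_K^*.
\]
In this range we have $n\le D\le\min(d_K^*,\mu N)$. Theorem~\ref{th:fail} shows that the upper bound can be strict, and it gives the exact value for complex ICs with $M=T=2$. The other values remain open. For $M=N=2$ the only open case is $T=2$ with real dimension $5$, so the problem is completely solved there in the complex setting of \cite{YF}.

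The two-antenna case shows what the outage bound misses. Every constellation of density one in the traceless $2\times2$ matrices is forced to contain many differences with large norm and bounded determinant. Each of them costs no more than a typical pairwise error, but together they remove one order of diversity.

Theorem~\ref{th:top} does not conflict with Theorem~\ref{th:law}. At an integer $K$, each fading law with finite $\delta_K$ has an optimal lattice, but that lattice must in general depend on the law. We have not tried to minimize the block length $KT_0^2$ in Theorem~\ref{th:univ}, or to estimate its constant $c$.

\section{Summary}
The dimension bound of Yona and Feder is the exact DMT of infinite constellations for every rational $K$ and every fading law for which it is finite, once the block is long enough. For Rayleigh fading and $T\ge M$ it can fail only in codimensions strictly between $0$ and $M(M-1)$, and it does fail in some of them. Explicit universal lattices attain it for every rational $K$ at which any universal constellation exists.

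\appendices
\section{Proof of Lemma~\ref{lem:union}}\label{app:union}
We may assume that $P_e(\rho)\to0$, since otherwise the diversity order is zero. Put $R=\rho^b$, and take $\cC$ from Lemma~\ref{lem:fin} with $R_0=R$. Define
\[
U=\frac1{|\cC|}\sum_{x,x'\in\cC,\ 0<\|x-x'\|\le R}w(x-x')^{-N}.
\]
Property (ii) and \eqref{eq:hit} give $1\lesssim\rho^gU$. It remains to prove that $U\le\rho^{o(1)}P_e(\rho)$.

For large $\rho$, distinct points of $\cC$ are more than $\epsilon$ apart. Otherwise the event in (i) would contain $\{\|H\|\le1\}$, whose probability is constant. By \eqref{eq:w},
\[
U\lesssim\frac1{|\cC|}\int_{\|H\|\le1}\Pi(H)\,dH,
\]
where $\Pi(H)$ counts the ordered pairs of distinct points with $\|x-x'\|\le R$ and $\|H(x-x')\|\le\epsilon$.

\emph{Counting pairs.} Put $\tau_0=\epsilon/R$. For $\tau\in\{\tau_0,2\tau_0,4\tau_0,\dots\}$ define
\[
\cE_\tau(H)=\{X\in\C^{M\times T}:\|HX\|^2+\tau^2\|X\|^2\le4\epsilon^2\}.
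\]
Its volume is proportional to $\det(H^\dagger H+\tau^2I)^{-T}$. Every counted pair has its difference in $\cE_{\tau_0}$. For a point $x$ of such a pair, let $\tau(x)$ be the largest $\tau$ for which $x$ has a neighbor in $\cE_\tau$. The separation of $\cC$ gives $\tau(x)\le2$, so only $O(\log\rho)$ values occur.

At least half the counted pairs $(x,x')$ satisfy $\tau(x')\le\tau(x)$. Fix $x$ and let $\tau=\tau(x)$. The corresponding points $x'$ have no neighbor in $\cE_{2\tau}$. So the sets $x'+\frac12\cE_{2\tau}$ are disjoint, and they lie in $x+\frac32\cE_{\tau_0}$. Their number is
\[
\lesssim\left(\frac{\det(H^\dagger H+4\tau^2I)}{\det(H^\dagger H+\tau_0^2I)}\right)^{T}.
\]
This quantity is at most $f_\tau(H):=\det(I+4\tau^2(H^\dagger H)^{-1})^T$, and also at most $(2\tau/\tau_0)^{2MT}=\rho^{O(1)}$. Hence, for any fixed $0<s<1$,
\begin{equation}\label{eq:A1}
U\lesssim\frac{\rho^{O(1-s)}}{|\cC|}\sum_{x}\sum_{\tau\le2}\int_{\mathcal A(x,\tau)}f_\tau(H)^s\,dH,
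\end{equation}
where $\mathcal A(x,\tau)$ is the set of $H$ with $\|H\|\le1$ for which $x$ has a neighbor in $\cE_\tau(H)$.

\emph{A local average.} We claim that, uniformly in $H_0$ and $\tau$,
\begin{equation}\label{eq:A2}
\int_{\|H-H_0\|\le\tau}f_\tau(H)^s\,dH\lesssim\tau^{2MN}.
\end{equation}
By scaling and unitary invariance, assume that $\tau=1$ and that $H_0$ is diagonal with entries $\sigma_1\ge\dots\ge\sigma_M\ge0$. Let the first $k$ of them be those that are at least $2$, and let $h_i$ denote the columns of $H$.

Hadamard's inequality gives $\det(H^\dagger H+4I)\lesssim\prod_{i\le k}\sigma_i^2$. The Gram determinant of $h_1,\dots,h_k$ is at least $\prod_{i\le k}(\sigma_i-1)^2\gtrsim\prod_{i\le k}\sigma_i^2$. Therefore
\[
f_1(H)^s\lesssim\prod_{i>k}\dist\big(h_i,\operatorname{span}(h_1,\dots,h_{i-1})\big)^{-2sT}.
\]
Each span has complex codimension at least $N-M+1\ge T>sT$. So each factor has a uniformly bounded integral as $h_i$ ranges over a unit ball. Integrating over $h_M,h_{M-1},\dots$ in turn proves \eqref{eq:A2}.

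\emph{Conclusion.} Choose a maximal $\tau$-separated subset of $\mathcal A(x,\tau)$, with $J$ elements. The balls of radius $\tau$ about them cover $\mathcal A(x,\tau)$, so the integral in \eqref{eq:A1} is $\lesssim J\tau^{2MN}$.

The balls of radius $\tau/2$ are disjoint. If $H'$ lies in the ball about $H$, then $\|H'\|\le2$, and $x$ has a neighbor $x+X$ with
\[
\|H'X\|\le\|HX\|+\tau\|X\|\le3\epsilon.
\]
The Rayleigh density is bounded below on $\|H'\|\le2$, so (i) gives $J\tau^{2MN}\lesssim P_e(\rho)$. Thus $U\lesssim\rho^{O(1-s)}(\log\rho)P_e(\rho)$, and we let $s\to1$.

\section{Proof of the Upper Bounds in Theorem~\ref{th:fail}}\label{app:fail}
We construct the bodies required by Lemma~\ref{lem:union}, uniformly in $V$. Let $c\in\{1,2\}$ be the real codimension of $V$, and put $m=2M^2-c$. Then $V$ is defined by $\operatorname{Re}\tr AX=0$ or by $\tr AX=0$, for some $A\ne0$. Unitary changes on either side preserve $w$ and volumes, so we may assume
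\[
A=\diag(a_1,\dots,a_M),\qquad 1=a_1\ge\dots\ge a_M=a\ge0.
\]
Below, $C$ is a sufficiently large constant. All the bodies will have diameter $\rho^{O(1)}$.

We need two estimates. First, the central section of a symmetric convex body $\cD\subset\C^{M\times M}$ is the largest of its parallel sections. Hence
\begin{equation}\label{eq:B1}
\vol(\cD\cap V)\gtrsim\zeta^{-c}\vol\cD\qquad\text{if }|\tr AX|\le\zeta\text{ on }\cD.
\end{equation}
Second, if $X_0$ is traceless and $u_1$ is a uniform unit vector in $\C^M$, then
\begin{equation}\label{eq:B2}
\Pr\big(\|u_1\wedge X_0u_1\|\le t\big)\lesssim\frac{t}{\|X_0\|},\qquad\text{and for }M=2\text{ also }\ \lesssim\frac{t^2}{|\det X_0|}.
\end{equation}

To prove \eqref{eq:B2}, note that the coordinates of $g\wedge X_0g$ are quadratic forms in $g$, which all vanish identically only if $X_0=0$. By compactness one of them, $F$, has maximum modulus $\gtrsim\|X_0\|$ on the unit sphere. After a unitary change, $F(g)=\alpha(g_1-z)(g_1-z')$, where $|\alpha|$ is this maximum and $z,z'$ depend on $g_2,\dots,g_M$. The condition $|F(g)|\le t$ confines $g_1$ to two discs of radius $\sqrt{t/|\alpha|}$. Taking $g$ uniform in the unit ball gives the first bound.

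For $M=2$, write $F=\alpha'\ell\ell'$ with unit linear forms $\ell,\ell'$. Comparing discriminants gives $|\alpha'|\,|\ell\wedge\ell'|=2|\det X_0|^{1/2}$. Also $|\ell(u_1)|+|\ell'(u_1)|\ge|\ell\wedge\ell'|$. So $|F(u_1)|\le t$ forces $|\ell(u_1)|$ or $|\ell'(u_1)|$ to be at most $t|\det X_0|^{-1/2}$. Their squares are uniform on $[0,1]$, which gives the second bound.

\subsection{Nearly Singular $A$}
Suppose $a\le\theta\le1$, where $s:=C\theta^{2M/m}\ge\epsilon$. Let $\cD$ consist of the matrices whose entries have modulus at most $s/\theta$ in the last row and at most $s$ elsewhere. Then $|\tr AX|\le Ms$ on $\cD$. By \eqref{eq:B1}, $\vol(\cD\cap V)\gtrsim s^m\theta^{-2M}=C^m$, so this volume is at least $v_0$.

On $\cD$, Hadamard's inequality gives $w(X)\lesssim\rho^Ms^{2M}\theta^{-2}\asymp\rho^M\theta^{2c/m}$. So the deterministic body $\cB=\cD\cap V$ satisfies
\begin{equation}\label{eq:B3}
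\Pr(X\in\cB)\lesssim\rho^{MN}\theta^{2cN/m}\,w(X)^{-N}.
\end{equation}

\subsection{General $M$}
Put $\theta=\rho^{-\eta}$ with $\eta=1/(8(4MN+3))$. If $a\le\theta$, use \eqref{eq:B3}. Suppose $a>\theta$. For a Haar-random unitary matrix $u$ with first column $u_1$, put $Y=u^\dagger AXu$. Define $\cD_u(s,R)$ by
\[
|Y_{1j}|\le sR,\qquad|Y_{j1}|\le s/R\quad(j\ge2),\qquad|Y_{ij}|\le s\quad\text{for all other entries}.
\]
Take $s=C/\theta$ and $R=\rho^{1/4}$, and let
\[
\cB=\cD_u(s,R)\cap\{|\tr AX|\le\theta^2\}\cap V.
\]
Since $|\det A|\le1$, estimate \eqref{eq:B1} gives $\vol\cB\gtrsim s^{2M^2-2}\theta^{4-2c}\ge C^6$, so $\vol\cB\ge v_0$.

For $X\in\cB$, the matrix $Y$ is conjugate by $\diag(R,1,\dots,1)$ to a matrix with entries at most $s$. Its minors of order $k<M$ are thus $\lesssim s^kR$, and $|\det Y|\lesssim s^M$. Since $a>\theta$ and $R^2\le\rho$, the Cauchy--Binet formula gives
\[
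w(X)\le\det(I+\rho\theta^{-2}Y^\dagger Y)\lesssim(\rho\theta^{-4})^M.
\]

Fix $X$ with $\Pr(X\in\cB)>0$, and let $X_0$ be the traceless part of $AX$. If $\|X_0\|\le\theta^2$, then $\|X\|\lesssim\theta$. So $w(X)\lesssim(\rho\theta^2)^M$, and
\[
\Pr(X\in\cB)\le1\lesssim\rho^{MN}\theta^{2MN}w(X)^{-N}.
\]
Suppose instead that $\|X_0\|>\theta^2$. Membership in $\cB$ forces $\|u_1\wedge X_0u_1\|\lesssim s/R$, so \eqref{eq:B2} gives
\[
\Pr(X\in\cB)\lesssim\theta^{-3}\rho^{-1/4}\lesssim\rho^{MN-1/4}\theta^{-4MN-3}w(X)^{-N}=\rho^{MN-1/8}w(X)^{-N}.
\]
In all cases \eqref{eq:hit} holds with $g=MN-\kappa$, where $\kappa=\min\{2c\eta N/m,\ 2MN\eta,\ 1/8\}$.

\subsection{Two Antennas}
Let $M=2$ and $c=2$. If $a\le\epsilon^{3/2}$, then \eqref{eq:B3} with $\theta=\epsilon^{3/2}$ gives \eqref{eq:hit} with $g=3N/2\le2N-1$.

Otherwise take $\cB=\cD_u(s,R)\cap V$ with $s=Ca^{2/3}$ and $R=a^{2/3}/\epsilon\ge1$. The map $X\mapsto AX$ has real determinant $a^4$, so \eqref{eq:B1} gives $\vol\cB\gtrsim s^6/a^4=C^6$.

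Put $z=|\det X|+\epsilon\|X\|+\epsilon^2$, so that $w(X)\asymp\rho^2z^2$. On $\cB$ we have $|\det X|\lesssim s^2/a$ and $\|X\|\lesssim sR/a$, and hence $z\lesssim a^{1/3}\le1$. Apply \eqref{eq:B2} to the traceless matrix $AX$, with $t=s/R=C\epsilon$. Whenever $\Pr(X\in\cB)>0$, we obtain
\[
\Pr(X\in\cB)\lesssim\min\Big\{1,\frac{\epsilon}{a\|X\|},\frac{\epsilon^2}{a|\det X|}\Big\}\lesssim\frac{\epsilon^2}{az}\lesssim\frac{\epsilon^2}{z^4}\lesssim\frac{\epsilon^2}{z^{2N}}\asymp\rho^{2N-1}w(X)^{-N}.
\]
Lemma~\ref{lem:union} now bounds the diversity order by $2N-1$.

\section{Proof of the Lower Bound in Theorem~\ref{th:fail}}\label{app:two}
Let $N\ge3$ and
\[
\Lambda=\left\{\begin{pmatrix}\sqrt5\,x_1&x_2+\sqrt5\,x_3\\ i(x_2-\sqrt5\,x_3)&-\sqrt5\,x_1\end{pmatrix}:x_1,x_2,x_3\in\Z[i]\right\}.
\]
This is a lattice of full rank in the traceless matrices. It lies in the division algebra of the Golden code \cite{BRV}, and its determinants are Gaussian integers. So $|\det X|\ge1$ on $\Lambda\setminus\{0\}$.

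We claim that for $1\le z\le R^2$,
\begin{equation}\label{eq:C1}
\#\{X\in\Lambda:\|X\|\le R,\ |\det X|\le z\}\lesssim R^2z^2.
\end{equation}
Such an $X$ is unitarily conjugate to $\left(\begin{smallmatrix}p&y\\0&-p\end{smallmatrix}\right)$ with $|p|\le\sqrt z$ and $|y|\le R$. Replace its first Schur vector by the nearest point of a $\sqrt z/R$-net of $\C P^1$, which has $O(R^2/z)$ points. In the corresponding unitary basis, $X$ becomes a matrix $Y$ with
\[
|Y_{11}|\lesssim\sqrt z,\qquad|Y_{12}|\lesssim R,\qquad|Y_{21}|\lesssim z/R.
\]
Conjugation by $\diag(\sqrt z/R,1)$ maps this box into a ball of radius $O(\sqrt z)$ in real dimension $6$. It preserves determinants, so the images of distinct lattice points are at distance at least $1$. Each box therefore contains $O(z^3)$ lattice points, which proves \eqref{eq:C1}.

Use the union bound and \eqref{eq:w}, grouping the points by dyadic values $R,z\ge1$ of $\|X\|$ and $|\det X|$. For $0<\eta<1$,
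\[
P_e(\rho)\lesssim\sum_{R,z}\frac{R^2z^2}{(\rho R^2+\rho^2z^2)^N}
\le\sum_{R,z}\frac{R^2z^2}{(\rho R^2)^{1+\eta}(\rho^2z^2)^{N-1-\eta}}\lesssim\rho^{-(2N-1-\eta)}.
\]
Letting $\eta\to0$ shows that $\Lambda$ has diversity order at least $2N-1$.

\end{document}
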